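\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{case}{Case}

\newcommand{\D}{\mathcal{D}}
\newcommand{\dA}{d_{\mathcal{AC}}}
\newcommand{\cl}{{\rm cl}}

\title{On rigidity of Dehn surgeries on links with\\ high distance bridge splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we show that a knot in $S^3$ with a $b$-bridge sphere of distance at least $4b+17$ is determined, together with the surgery slope, by any one of its non-trivial Dehn surgeries among all knots of bridge number at most $b$. We prove corresponding results for $(g,b)$-splittings of knots and links in arbitrary closed orientable $3$-manifolds. In particular, a knot with a $(g,b)$-splitting of distance at least $4(g+b)+17$ has no purely cosmetic surgeries, and its chirally cosmetic surgeries all come from symmetries of the knot.
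\end{abstract}

\tableofcontents

\part{Introduction and background materials}

\section{Introduction}

The {\it distance} of a Heegaard splitting, due to Hempel \cite{He}, measures how far apart the two disk complexes lie in the curve complex. The same definition applies to a $(g,b)$-splitting of a link, that is, to a position with $b$ bridges with respect to a Heegaard surface of genus $g$. (See Section~\ref{sec-pre}. We always assume that $b\ge 1$ and $(g,b)\ne(0,1),(0,2)$.) Ichihara and Saito \cite{IS} constructed knots with $(g,b)$-splittings of arbitrarily large distance over any given Heegaard surface, and Ido, Jang and Kobayashi \cite{IJK} realized every distance $n\ge2$ by a strongly keen $(g,b)$-splitting of a link.

One of the main uses of distance is to control Dehn surgery. Blair, Campisi, Johnson, Taylor and Tomova \cite{BCJTT} bounded from below the Heegaard genus of the manifolds obtained by non-trivial surgeries on a knot of high distance, and concluded that such a surgery never returns the original manifold. Their bound does not distinguish two non-trivial surgeries from each other. Our purpose is to show that a non-trivial surgery remembers the ambient manifold, the knot and the slope.

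For a link $L$ in a closed orientable $3$-manifold $M$, we denote its exterior by $E(L)$. If $r$ is a choice of a slope on each component of $\partial E(L)$, then $M_L(r)$ denotes the result of the surgery. We call $r$ {\it non-trivial} if none of these slopes is a meridian. We say that a homeomorphism $h:M'_{L'}(r')\to M_L(r)$ is {\it standard} if it is isotopic to one which sends $E(L')$ to $E(L)$ and the meridians of $L'$ to the meridians of $L$. In this case, there is a homeomorphism of pairs $(M',L')\to(M,L)$ which sends $r'$ to $r$, and which preserves orientation if and only if $h$ does.

\begin{theorem}\label{thm-1}
Let $K\subset M$ be a knot with a $(g,b)$-splitting of distance at least $4(g+b)+17$. Let $K'\subset M'$ be any knot with a $(g',b')$-splitting such that $g'+b'\le g+b$. Let $r$ and $r'$ be non-trivial slopes, and let $h:M'_{K'}(r')\to M_K(r)$ be a homeomorphism. Then one of the following holds.
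\begin{itemize}
\item[{\rm (1)}] $h$ is standard.
\item[{\rm (2)}] $r$ meets the meridian of $K$ in $m\ge2$ points, $r'$ is integral, $E(K')$ is the union of $E(K)$ and a cable space, and $M'$ is the connected sum of $M$ and a lens space with fundamental group of order $m$.
\end{itemize}
\end{theorem}

We note that nothing is assumed about the distance of the splitting of $K'$. Conclusion (2) is the familiar way of trading a rational surgery for an integral surgery in another manifold, and it cannot occur when $M'=M$. For knots in the $3$-sphere, we obtain:

\begin{corollary}\label{cor-1}
Let $K\subset S^3$ be a knot with a $(0,b)$-splitting of distance at least $4b+17$, and let $r\in\mathbb{Q}$. Suppose that $S^3_K(r)$ is orientation-preservingly homeomorphic to $S^3_{K'}(r')$ for a knot $K'$ of bridge number at most $b$. Then $K'$ is isotopic to $K$, and $r'=r$.
\end{corollary}

Lackenby \cite{La} showed that every knot in $S^3$ is characterized by some of its surgeries, whereas Hayden, Piccirillo and Wakelin \cite{HPW} showed that, for each $r\in\mathbb{Q}$, the map $K\mapsto S^3_K(r)$ is not injective. Corollary~\ref{cor-1} restricts the knots, but it holds for every slope. Applying it to whichever of two knots has more bridges, we see that the map $(K,r)\mapsto S^3_K(r)$ is injective on the set of all pairs satisfying its hypothesis for some $b$.

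Two surgeries on a knot along distinct slopes are {\it purely} (resp.\ {\it chirally}) {\it cosmetic} if there is an orientation-preserving (resp.\ orientation-reversing) homeomorphism between the resulting manifolds. Gordon's cosmetic surgery conjecture (\cite{Go2}, \cite[Problem 1.81]{Ki}) predicts that purely cosmetic surgeries along inequivalent slopes do not exist when the exterior is irreducible and is not a solid torus. A proof for knots in $S^3$ has been announced in \cite{OA}. For a given hyperbolic knot in an arbitrary manifold, Futer, Purcell and Schleimer \cite{FPS} reduced the conjecture to a finite list of slopes, which depends on the systole of the exterior. On the other hand, Ren \cite{Re} found asymmetric hyperbolic knots in $S^3$ with chirally cosmetic surgeries, and also purely cosmetic fillings of hyperbolic manifolds with several cusps. For knots of high distance, we have the following.

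\begin{corollary}\label{cor-2}
Let $K$ be a knot in a closed oriented $3$-manifold $M$ with a $(g,b)$-splitting of distance at least $4(g+b)+17$. Then $K$ has no purely cosmetic surgeries. Two slopes are chirally cosmetic only if they are related by an orientation-reversing self-homeomorphism of $(M,K)$.
\end{corollary}

If the second splitting has distance at least a universal constant, then we can drop the condition $g'+b'\le g+b$, allow any number of components, and recover the bridge surface as well.

\begin{theorem}\label{thm-2}
Let $L\subset M$ be a link with a $(g,b)$-splitting of distance $n$, and let $L'\subset M'$ be a link with a $(g',b')$-splitting of distance $n'$. Suppose that
$$n'\ge 13\quad\text{and}\quad n\ge 4(g'+b')+17.$$
Then, for any non-trivial $r$ and $r'$, every homeomorphism $h:M'_{L'}(r')\to M_L(r)$ is standard. Moreover, the resulting homeomorphism $(M',L')\to(M,L)$ can be chosen to send one bridge surface to the other.
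\end{theorem}

\begin{remark}\label{rem-sharp}
{\rm
The bound $g'+b'\le g+b$ in Theorem~\ref{thm-1} is best possible (see Remark~\ref{rem-ex}). Some restriction on $K'$ is also needed in Corollary~\ref{cor-1}, since $K$ shares surgeries with its cables \cite{Go1}. We do not claim that our bounds on distance are optimal, and we do not know whether they can be made independent of $g+b$.
}
\end{remark}

\begin{remark}
{\rm
The proofs rest on a uniqueness property for geodesics, in the spirit of the keenness studied in \cite{IJK}. Tubing the bridge surface gives a Heegaard splitting of $M_L(r)$. However large the distance of the bridge splitting is, this Heegaard splitting has distance only $2$. We show that the middle vertices of the geodesics realizing this distance are exactly the $b$ meridians of the tubes (Proposition~\ref{prop-middle}). A theorem of Johnson, Minsky and Moriah \cite{JMM}, which is our main external tool, lets us extend this description to every Heegaard surface of minimal genus. Hence the meridians of $L$ can be recognized in $M_L(r)$. For related results on Heegaard surfaces of the exterior itself, see Tomova \cite{To}.
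}
\end{remark}

\section{Preliminaries}\label{sec-pre}

All manifolds are orientable, and ambient $3$-manifolds are connected. We write $N(\cdot)$ for a regular neighborhood, $\cl(\cdot)$ for the closure, and $|\cdot|$ for the number of components.

\subsection{Curve complexes}

Let $Y$ be a compact connected surface with $\partial Y\ne\emptyset$. We call $Y$ {\it non-sporadic} if $\chi(Y)\le-2$ and $Y$ is not a sphere with four holes. The vertices of the {\it arc-and-curve complex} $\mathcal{AC}(Y)$ are the isotopy classes of essential arcs and essential (that is, non-contractible and non-peripheral) simple closed curves. Two vertices are adjacent if they have disjoint representatives. The {\it curve complex} $\mathcal{C}(Y)$ is the subcomplex spanned by the closed curves. We denote the distances in these complexes by $\dA$ and $d_Y$, respectively. The distance between two sets of vertices is the minimal distance between their elements. For non-sporadic $Y$, it follows from \cite[Lemma 2.2]{MM} that
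\begin{equation}\label{eqn-mm}
d_Y(x,y)\le 2\,\dA(x,y)\qquad\text{for any } x,y\in\mathcal{C}^0(Y).
\end{equation}

\subsection{Subsurface projections}

Suppose that $Y$ is a subsurface of a closed surface $\Sigma$ such that each component of $\partial Y$ is essential in $\Sigma$. An essential simple closed curve $c\subset\Sigma$ {\it cuts} $Y$ if it cannot be isotoped off $Y$. In this case, $\pi_Y(c)\subset\mathcal{AC}^0(Y)$ is the set of the components of $c\cap Y$, where $|c\cap\partial Y|$ is minimal. Otherwise, we set $\pi_Y(c)=\emptyset$. If $c$ and $c'$ are disjoint or equal, then $\pi_Y(c)\cup\pi_Y(c')$ has diameter at most $1$ in $\mathcal{AC}(Y)$.

For a handlebody $Z$, let $\D(Z)$ be the set of essential curves in $\partial Z$ which bound disks in $Z$. We use the following special case of \cite[Theorem 1.1]{JMM}.

\begin{theorem}[Johnson--Minsky--Moriah]\label{thm-jmm}
Let $Z_1\cup_\Sigma Z_2$ be a Heegaard splitting of genus at least $2$ of a closed $3$-manifold $Q$, and let $Y\subset\Sigma$ be a non-sporadic subsurface as above. Let $\Lambda$ be a Heegaard surface of $Q$ of genus $k$. If
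$$\dA\big(\pi_Y(\D(Z_1)),\pi_Y(\D(Z_2))\big)>2k+2,$$
then $\Lambda$ is ambient isotopic to a surface which contains $Y$.
\end{theorem}

The splitting $Z_1\cup_\Sigma Z_2$ is {\it strongly irreducible} if every element of $\D(Z_1)$ intersects every element of $\D(Z_2)$. The next lemma is due to Scharlemann \cite[Lemma 2.2]{Sc}.

\begin{lemma}\label{lem-nest}
Let $Z_1\cup_\Sigma Z_2$ be a strongly irreducible Heegaard splitting of $Q$. If $D\subset Q$ is a disk transverse to $\Sigma$ with $\partial D\subset\Sigma$, then $\partial D$ bounds a disk in $Z_1$ or in $Z_2$.
\end{lemma}

\subsection{$(g,b)$-splittings}\label{sec-gb}

A {\it $(g,b)$-splitting} $(V_1,t_1)\cup_{(F,P)}(V_2,t_2)$ of $L\subset M$ consists of a genus-$g$ Heegaard splitting $V_1\cup_FV_2$ such that $t_i=L\cap V_i$ is a union of $b$ arcs which are simultaneously parallel into $F$. Here $P=F\cap L$.

Let $X:=E(L)$ and $Y:=F\cap X$. Then $Y$ is non-sporadic, $\chi(Y)=2-2(g+b)$, and $\partial Y$ consists of meridians of $L$. Let $R=Y\times[-1,1]$ be a collar of $Y=Y\times\{0\}$ in $X$. For $i=1,2$, let $X_i$ be the component of $\cl(X\setminus R)$ contained in $V_i$. Then $\partial X_i=Y_i\cup A_i$, where $Y_i:=X_i\cap R$ is a copy of $Y$, and $A_i:=X_i\cap\partial X$ is a union of $b$ annuli. We identify curves in $Y_i$ with curves in $Y$. Since the arcs $t_i$ are parallel into $F$, the following hold.
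\begin{itemize}
\item[(F1)] $X_i$ is a handlebody of genus $g+b$, obtained from a collar of $A_i$ by attaching $1$-handles. If $\Delta_i$ is the union of their co-cores, then $\partial\Delta_i\subset Y_i$, and $X_i$ is a regular neighborhood of $Y_i\cup\Delta_i$.
\item[(F2)] The cores of the $b$ annuli $A_i$ form a part of a basis of $H_1(X_i;\mathbb{Z})$.
\end{itemize}
Let $\D_i$ be the non-empty set of the essential curves in $Y_i$ which bound disks in $X_i$. The {\it distance} of the splitting is $d_Y(\D_1,\D_2)$.

\begin{lemma}\label{lem-hyp}
If a knot has a $(g,b)$-splitting of distance $n\ge10$, then its exterior is hyperbolic.
\end{lemma}

\begin{proof}
Bachman and Schleimer \cite[Corollary 6.2]{BS} prove this when their version of the distance is at least $3$. It is measured in $\mathcal{AC}(Y)$ between larger sets, which also contain the arcs and curves bounding $\partial$-compressing disks and meridional annuli. By an outermost disk argument, each such arc or curve on the side of $X_i$ is disjoint from an element of $\D_i$. Hence, by (\ref{eqn-mm}), their distance is at least $n/2-2\ge3$.
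\end{proof}

\section{Images of disks}

The following lemma is a form of the description of compressible holes by Masur and Schleimer \cite{MS}. The proof treats a disk as a polygon, as in Li \cite{Li} (see also \cite[Appendix A]{IJK}).

\begin{lemma}\label{lem-disk}
Let $Z$ be a handlebody with $\partial Z=Y\cup B$, where $B$ is a union of mutually disjoint annuli which are incompressible in $Z$, and $Y=\cl(\partial Z\setminus B)$ is connected and non-sporadic. Suppose that the set $\D$ of the essential curves in $Y$ bounding disks in $Z$ is non-empty. Then, for any essential disk $D$ in $Z$, the curve $\partial D$ cuts $Y$, and there is $\alpha\in\pi_Y(\partial D)$ such that $\dA(\alpha,\D)\le2$.
\end{lemma}

\begin{proof}
Since $B$ is incompressible, any non-contractible curve in $Y$ which bounds a disk in $Z$ belongs to $\D$. We may assume that $|\partial D\cap\partial Y|$ is minimal. If this number is $0$, then $\partial D\in\D$, and we are done. Otherwise, $\partial D$ consists alternately of essential arcs in $Y$ and spanning arcs in $B$. We call them {\it $Y$-edges} and {\it $B$-edges}, respectively.

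We say that a properly embedded disk $G\subset Z$ is {\it admissible} if either $\partial G\subset Y$ and $\partial G\in\D$, or $\partial G\cap B$ is a single spanning arc. Among the admissible disks which are transverse to $D$ and satisfy $\partial G\cap\partial D\subset{\rm int}\,Y$, choose $G$ so that $|G\cap D|$ is minimal. By an innermost disk argument, $G\cap D$ contains no loops.

\begin{claim}\label{claim-edge}
Some $Y$-edge is disjoint from $G$.
\end{claim}

\begin{proof}
Suppose that every $Y$-edge meets $G$. Let $\delta$ be an arc of $G\cap D$ which is outermost in $D$, let $D_0$ be the corresponding outermost disk, and let $\eta:=D_0\cap\partial D$. The endpoints of $\eta$ lie in ${\rm int}\,Y$, and its interior is disjoint from $G$. Hence $\eta$ contains no entire $Y$-edge. Thus either $\eta\subset Y$, or $\eta\cap B$ is a single $B$-edge.

The arc $\delta$ cuts $G$ into disks $G_1$ and $G_2$, where we may assume that $G_1\cap B=\emptyset$. For $j=1,2$, let $G_j^*$ be the disk obtained from $G_j\cup D_0$ by pushing $D_0$ slightly off $D$. Then $|G_j^*\cap D|<|G\cap D|$ and $\partial G_j^*\cap\partial D\subset{\rm int}\,Y$.

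If $\eta$ contains a $B$-edge, then $G_1^*$ is admissible. If $\eta\subset Y$ and $G$ meets $B$, then $G_2^*$ is admissible. If $\eta\subset Y$ and $\partial G\subset Y$, then $\partial G$ is a band sum of $\partial G_1^*$ and $\partial G_2^*$ in $Y$. One of these curves is then non-contractible in $Y$, and the corresponding disk is admissible. Each case contradicts the choice of $G$.
\end{proof}

Let $\alpha$ be a $Y$-edge given by Claim~\ref{claim-edge}. If $\partial G\in\D$, then $\dA(\alpha,\D)\le1$. Otherwise, let $B_0$ be the component of $B$ which meets $G$. The arc $e:=\partial G\cap Y$ joins the two components of $\partial B_0$, and hence is essential in $Y$. The frontier of $N(G\cup B_0)$ in $Z$ is a disk, whose boundary $c$ is disjoint from $e$ and cuts off a pair of pants from $Y$. Since $Y$ is non-sporadic, we have $c\in\D$. Thus $\dA(\alpha,\D)\le\dA(\alpha,e)+\dA(e,c)\le2$.
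\end{proof}

\part{Heegaard surfaces of surgered manifolds}

\section{Tubed surfaces}\label{sec-tubed}

Throughout this part, we fix a $(g,b)$-splitting of $L\subset M$ of distance $n$ and a non-trivial $r$, and we use the notation of Subsection~\ref{sec-gb}. Let
$$Q:=M_L(r)=X\cup U,\qquad Q_Y:=\cl(Q\setminus R)=X_1\cup_{A_1}U\cup_{A_2}X_2,$$
where $U$ is the union of the filling solid tori.

\begin{lemma}\label{lem-qy}
{\rm (1)} $Q_Y$ is irreducible, and no component of $\partial Y$ is contractible in $Q_Y$.

{\rm (2)} An essential curve in $Y_i$ bounds a disk in $Q_Y$ if and only if it belongs to $\D_i$.

{\rm (3)} Let $B$ be an incompressible surface properly embedded in $Q_Y$, with no closed components and with $\partial B=\partial Y$. Then $B$ is a union of $b$ annuli, and it is isotopic into $U$ relative to $\partial B$.
\end{lemma}

\begin{proof}
The annuli $A_i$ are $\pi_1$-injective in $X_i$ by (F2), and in $U$ because $r$ is non-trivial. Since $X_1$, $X_2$ and $U$ are irreducible, we obtain (1). A disk in $Q_Y$ with boundary in $Y_i$ can be made disjoint from $A_1\cup A_2$ by an innermost disk argument, and this gives (2).

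For (3), note that $\partial B$ is disjoint from $\Delta_1\cup\Delta_2$. Since $B$ is incompressible and $Q_Y$ is irreducible, we can isotope $B$ off these disks. By (F1), the manifold obtained by cutting $Q_Y$ along them is the union of $U$ and collars of $A_1$ and $A_2$. Hence $B$ is isotopic into $U$. By (1), no component of $B$ is a disk. Therefore each component of $B$, being incompressible in a solid torus, is an annulus.
\end{proof}

We say that a Heegaard surface $\Lambda$ of $Q$ is {\it adapted} if $\Lambda\cap R=Y$. In this case, we write $B:=\Lambda\cap Q_Y$, and we denote by $Z_i$ the handlebody bounded by $\Lambda$ which contains $Y_i$. Note that $Z_i$ is obtained from $Z_i\cap Q_Y$ by adding a collar on a part of its boundary. Hence Lemma~\ref{lem-qy} implies:
\begin{itemize}
\item[($\ast$)] No component of $\partial Y$ is contractible in $Z_i$, and any essential curve in $Y$ which bounds a disk in $Z_i$ belongs to $\D_i$.
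\end{itemize}

We say that $\Lambda$ is {\it tubed} if it is adapted and $B$ is a union of $b$ annuli properly embedded in $U$. A tubed surface has genus $g+b$, and it satisfies $X_i\subset Z_i$. Thus, for a tubed surface, the essential curves in $Y$ which bound disks in $Z_i$ are exactly the elements of $\D_i$.

A tubed Heegaard surface always exists. In fact, by (F1), $X_1$ is a handlebody, and $R\cup X_2\cup U$ is a connected manifold obtained from $U$ by attaching $1$-handles. Hence $\partial X_1$ is a Heegaard surface of $Q$. By moving $Y_1$ to $Y$ and pushing $A_1$ into $U$, we obtain a tubed Heegaard surface, which we denote by $\Sigma$.

For a Heegaard splitting $Z_1\cup_\Lambda Z_2$, we call an essential simple closed curve in $\Lambda$ a {\it middle curve} if it is disjoint from some element of $\D(Z_1)$ and from some element of $\D(Z_2)$. This notion depends only on the Heegaard splitting.

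\begin{proposition}\label{prop-middle}
Let $\Lambda=Y\cup B$ be a tubed Heegaard surface of $Q$. Then the following hold.
\begin{itemize}
\item[{\rm (1)}] $\dA\big(\pi_Y(\D(Z_1)),\pi_Y(\D(Z_2))\big)\ge n/2-6$.
\item[{\rm (2)}] The cores of the components of $B$ are mutually non-isotopic middle curves.
\item[{\rm (3)}] If $n\ge13$, then every middle curve is isotopic to one of these cores, and $\Lambda$ is strongly irreducible.
\end{itemize}
\end{proposition}

\begin{proof}
By ($\ast$), we may apply Lemma~\ref{lem-disk} to $Z_i$, with $\D=\D_i$. Thus each $c_i\in\D(Z_i)$ cuts $Y$, and there is $\alpha_i\in\pi_Y(c_i)$ such that $\dA(\alpha_i,\D_i)\le2$.

(1) Every element of $\pi_Y(c_i)$ lies within distance $3$ of $\D_i$. Since $\dA(\D_1,\D_2)\ge n/2$ by (\ref{eqn-mm}), the inequality follows.

(2) The cores are essential by ($\ast$). They are mutually non-isotopic because their complement in $\Lambda$ is connected and is not an annulus. The elements of $\D_i$ belong to $\D(Z_i)$ and are disjoint from $B$. Hence the cores are middle curves.

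(3) Let $c$ be a middle curve, disjoint from $c_1\in\D(Z_1)$ and $c_2\in\D(Z_2)$. Suppose that $c$ cuts $Y$, and take $\beta\in\pi_Y(c)$. Then
\begin{eqnarray*}
\dA(\D_1,\D_2)&\le&\dA(\D_1,\alpha_1)+\dA(\alpha_1,\beta)+\dA(\beta,\alpha_2)+\dA(\alpha_2,\D_2)\\
&\le&2+1+1+2=6.
\end{eqnarray*}
By (\ref{eqn-mm}), this gives $n\le12$, a contradiction. Hence $c$ is isotopic into $B$.

If some $c_1\in\D(Z_1)$ were disjoint from some $c_2\in\D(Z_2)$, then a parallel copy of $c_1$ would be a middle curve which cuts $Y$. Hence $\Lambda$ is strongly irreducible.
\end{proof}

\section{Heegaard surfaces of small genus}

\begin{proposition}\label{prop-class}
Let $\Lambda$ be a Heegaard surface of $Q$ of genus $k$, where $n\ge4k+17$. Suppose that either $k\le g+b$ or $\Lambda$ is strongly irreducible. Then $\Lambda$ is isotopic to a tubed surface. In particular, $k=g+b$.
\end{proposition}

\begin{proof}
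We have $n/2-6>2k+2$. By Proposition~\ref{prop-middle} (1) and Theorem~\ref{thm-jmm}, both applied to $\Sigma$, we may assume that $\Lambda$ contains $Y$. A thin product neighborhood $Y\times[-\varepsilon,\varepsilon]$ transverse to $\Lambda$ meets $\Lambda$ only in $Y$, and it is ambient isotopic to $R$ relative to $Y$. Hence we may assume that $\Lambda$ is adapted.

The surface $B=\Lambda\cap Q_Y$ has no closed components since $\Lambda$ is connected, and it has no disk components by Lemma~\ref{lem-qy} (1). By Lemma~\ref{lem-qy} (3), it is enough to show that $B$ is incompressible in $Q_Y$.

\setcounter{case}{0}

\begin{case}
$k\le g+b$.
\end{case}

We have $\chi(B)=\chi(\Lambda)-\chi(Y)=2(g+b-k)\ge0$. Hence every component of $B$ is an annulus, which is incompressible by Lemma~\ref{lem-qy} (1).

\begin{case}
$\Lambda$ is strongly irreducible.
\end{case}

For $i=1,2$, take a curve $c_i\subset Y$ which belongs to $\D_i$. It bounds a disk in $Q$, which we may take to be transverse to $\Lambda$. By Lemma~\ref{lem-nest}, $c_i$ bounds a disk in $Z_j$ for some $j$. By ($\ast$), we have $c_i\in\D_j$. Since $\D_1\cap\D_2=\emptyset$, we see that $j=i$. Thus $c_i\in\D(Z_i)$.

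Suppose that $B$ has a compressing disk $D$ in $Q_Y$. Then $D$ lies in $Z_1$ or $Z_2$. Since neither $Y$ nor any component of $B$ is a disk, $\partial D$ is essential in $\Lambda$. But $\partial D$ is disjoint from both $c_1$ and $c_2$, which contradicts the strong irreducibility of $\Lambda$.
\end{proof}

\begin{corollary}\label{cor-genus}
If $n\ge4(g+b)+17$, then $Q$ has Heegaard genus $g+b$, and every Heegaard surface of $Q$ of this genus is isotopic to a tubed surface.
\end{corollary}

\part{Proof of Theorems \ref{thm-1} and \ref{thm-2}}

In this part, a prime indicates the object associated with the second knot or link, so that $M'_{L'}(r')=X'\cup U'$ has the tubed Heegaard surface $\Sigma'=Y'\cup B'$ of genus $g'+b'$. We use $h$ to identify this manifold with $Q=X\cup U$. An isotopy of $h$ then moves the primed objects by an ambient isotopy of $Q$, while the unprimed objects stay fixed.

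\section{Proof of Theorem \ref{thm-1}}

Let $\mu\subset\partial X$ and $\mu'\subset\partial X'$ be the meridians of $K$ and $K'$. We regard them as knots in $Q$, framed by the tori $\partial X$ and $\partial X'$, respectively.

\begin{claim}\label{claim-framed}
$\mu$ and $\mu'$ are isotopic in $Q$ as framed knots.
\end{claim}

\begin{proof}
Since $g'+b'\le g+b$, Proposition~\ref{prop-class} allows us to assume that $\Sigma'$ is also tubed with respect to $K$. Thus $\Sigma'=Y'\cup B'=Y\cup B$.

By Proposition~\ref{prop-middle} (2) for $K'$, which needs no assumption on the distance, a component $c'$ of $\partial Y'$ is a middle curve of $\Sigma'$. By Proposition~\ref{prop-middle} (3) for $K$, the curve $c'$ is isotopic in $\Sigma'$ to a component $c$ of $\partial Y$. This isotopy respects the framings given by $\Sigma'$. Since $\Sigma'$ crosses $\partial X$ transversely along $c$, these two surfaces give $c$ the same framing. The same holds for $\partial X'$ and $c'$, and the claim follows.
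\end{proof}

Push $\mu$ into ${\rm int}\,U$ and $\mu'$ into ${\rm int}\,U'$. By Claim~\ref{claim-framed}, we may assume that the results are the same framed knot $J$, and that $N(J)\subset{\rm int}\,U\cap{\rm int}\,U'$. Let $\sigma$ be the framing slope on $\partial N(J)$, and let
$$W:=\cl(Q\setminus N(J)),\qquad C:=\cl(U\setminus N(J)),\qquad C':=\cl(U'\setminus N(J)).$$
Then
\begin{equation}\label{eqn-w}
W=X\cup C=X'\cup C'.
\end{equation}

Let $m\ge1$ be the geometric intersection number of $\mu$ and $r$, and define $m'$ similarly. The knot $J$ winds $m$ times around $U$. Hence $C$ is a product $T^2\times I$ if $m=1$. If $m\ge2$, then $C$ is a cable space, that is, a Seifert fibered space over an annulus with one exceptional fiber, of order $m$, and $\mu$ and $\sigma$ are regular fibers. In either case, $\mu$ and $\sigma$ cobound an annulus in $C$, and $H_1(\partial X;\mathbb{Q})\to H_1(C;\mathbb{Q})$ is an isomorphism. Thus $C$ and $\sigma$ determine the slope $\mu$. The same holds for $C'$ and $\mu'$. Therefore:
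\begin{itemize}
\item[($\ast\ast$)] If $\partial X'$ is isotopic to $\partial X$ in $W$, then $h$ is standard.
\end{itemize}

By Lemma~\ref{lem-hyp}, $X$ is hyperbolic. Hence $W$ is irreducible and is not Seifert fibered. If $m=1$, then $W\cong X$ contains no essential torus. If $m\ge2$, then $X\cup C$ is the torus decomposition of $W$. In this case, since every incompressible torus in a cable space is boundary-parallel, every essential torus in $W$ is isotopic to $\partial X$.

\setcounter{case}{0}

\begin{case}
$m'\ge2$.
\end{case}

The torus $\partial X'$ is incompressible in $C'$, and it is not parallel to $\partial W$ since $C'$ is not a product. Note that $X'$ is irreducible, because $W$ is irreducible and no ball in $W$ contains $C'$. If $\partial X'$ were compressible in $X'$, then $X'$ would be a solid torus. By (\ref{eqn-w}), $W$ would then be a Dehn filling of a cable space, and hence Seifert fibered or reducible, a contradiction.

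Thus $\partial X'$ is essential in $W$. It follows that $m\ge2$ and that $\partial X'$ is isotopic to $\partial X$. By ($\ast\ast$), conclusion (1) holds.

\begin{case}
$m'=1$ and $m=1$.
\end{case}

Both $\partial X$ and $\partial X'$ are parallel to $\partial W$. By ($\ast\ast$), conclusion (1) holds.

\begin{case}
$m'=1$ and $m\ge2$.
\end{case}

In this case, $X'$ is homeomorphic to $W=X\cup C$ by a homeomorphism which sends $\mu'$ to $\sigma$. Hence $M'$ is obtained by filling $W$ along $\sigma$. The filling of $C$ along the fiber $\sigma$ is the connected sum of a lens space of order $m$ and a solid torus whose meridian is the fiber $\mu$ (see \cite{Go1}). Thus $M'$ is the connected sum of $M$ and this lens space, and conclusion (2) holds.

This completes the proof of Theorem~\ref{thm-1}.

\begin{remark}\label{rem-ex}
{\rm
Let $K$ and $r$ be as in Theorem~\ref{thm-1}, and let $s$ be a non-trivial slope other than $r$. Let $K'$ be the core of the filling solid torus in $M':=M_K(s)$. By the construction of $\Sigma$ in Section~\ref{sec-tubed}, $K'$ is a core of a handlebody of a genus-$(g+b)$ Heegaard splitting of $M'$. Hence it has a $(g+b,1)$-splitting. A non-trivial surgery on $K'$ yields $M_K(r)$. However, $M'\not\cong M$ by Corollary~\ref{cor-genus}, and $E(K')=E(K)$ is hyperbolic. Hence Theorem~\ref{thm-1} fails for $g'+b'=g+b+1$.
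}
\end{remark}

\section{Proof of Theorem \ref{thm-2}}

\begin{claim}\label{claim-y}
After an isotopy of $h$, we have $Y'=Y$.
\end{claim}

\begin{proof}
Since $n'\ge13$, the surface $\Sigma'$ is strongly irreducible by Proposition~\ref{prop-middle} (3). Since $n\ge4(g'+b')+17$, Proposition~\ref{prop-class} allows us to assume that $\Sigma'$ is also tubed with respect to $L$. Thus $\Sigma'=Y'\cup B'=Y\cup B$.

Apply Proposition~\ref{prop-middle} (2) and (3) to both links. We see that the cores of $B$ represent each isotopy class of middle curves of $\Sigma'$ exactly once, and so do the cores of $B'$. Hence an isotopy of $\Sigma'$ takes $B'$ to $B$, and $Y'$ to $Y$. It extends to an ambient isotopy of $Q$.
\end{proof}

By Claim~\ref{claim-y} and the uniqueness of collars, we may assume that $R'=R$. After exchanging the two sides of the splitting of $L'$ if necessary, we have $Y_i'=Y_i$ and
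$$Q_Y=X_1\cup U\cup X_2=X_1'\cup U'\cup X_2'.$$
By Lemma~\ref{lem-qy} (2) for both links, we have $\D_i'=\D_i$. In particular, the curves $\partial\Delta_i$ bound mutually disjoint disks $\Delta_i^*$ in $X_i'$. Since $Q_Y$ is irreducible, there is an isotopy of $Q_Y$, fixed on its boundary, which takes $\Delta_1^*\cup\Delta_2^*$ to $\Delta_1\cup\Delta_2$. Hence we may assume that $\Delta_i\subset X_i'$ for $i=1,2$.

\begin{claim}\label{claim-nbd}
$X_i'$ is a regular neighborhood of $Y_i\cup\Delta_i$.
\end{claim}

\begin{proof}
Let $G$ be a small regular neighborhood of $Y_i\cup\Delta_i$ in $X_i'$. By (F1) for $L$, the frontier of $G$ consists of $b$ annuli. Let $A$ be one of them. Its boundary curves are cores of annuli of $A_i'$, and they are homologous in $X_i'$ up to sign. By (F2) for $L'$, they lie in the same component of $A_i'$, where they cobound an annulus $A^*$.

The torus $A\cup A^*$ bounds a component $H$ of $\cl(X_i'\setminus G)$. This torus is compressible in the handlebody $X_i'$, and it is not contained in a ball because the core of $A^*$ is non-trivial in $H_1(X_i')$. Hence $H$ is a solid torus. By (F2), the core of $A^*$ is primitive in $H_1(X_i')$, and so it is a longitude of $H$. Thus $A$ is parallel to $A^*$ through $H$. Since this holds for each $A$, the claim follows.
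\end{proof}

By (F1), Claim~\ref{claim-nbd} and the uniqueness of regular neighborhoods, a further isotopy preserving $Y$ takes $X'=X_1'\cup R\cup X_2'$ to $X=X_1\cup R\cup X_2$. Now $h(X')=X$ and $h(Y')=Y$. Since $\partial Y'$ and $\partial Y$ consist of meridians and meet every boundary torus, $h$ is standard. Its restriction to $X'$ extends to a homeomorphism $(M',L')\to(M,L)$ which sends $F'$ to $F$.

This completes the proof of Theorem~\ref{thm-2}.

\section{Proof of Corollaries \ref{cor-1} and \ref{cor-2}}

\begin{proof}[Proof of Corollary~\ref{cor-1}]
By Corollary~\ref{cor-genus}, $S^3_K(r)$ has Heegaard genus $b>0$. Hence $r'$ is non-trivial. By adding trivial bridges if necessary, we obtain a $(0,b)$-splitting of $K'$. Conclusion (2) of Theorem~\ref{thm-1} is impossible since $M'=S^3$. Hence there is an orientation-preserving homeomorphism $(S^3,K')\to(S^3,K)$ which sends $r'$ to $r$. It follows that $K'$ is isotopic to $K$. Since the homeomorphism respects meridians and preferred longitudes, we have $r'=r$ in $\mathbb{Q}$.
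\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-2}]
Let $h:M_K(r')\to M_K(r)$ be a homeomorphism, where $r\ne r'$. The Heegaard genus of $M$ is at most $g$, while every non-trivial surgery has Heegaard genus $g+b$ by Corollary~\ref{cor-genus}. Hence both slopes are non-trivial. By Theorem~\ref{thm-2} with $L=L'=K$, the homeomorphism $h$ is standard. Thus it gives a self-homeomorphism $f$ of $(M,K)$ such that $f(r')=r$.

Suppose that $h$ preserves orientation. Then the action of $f$ on $H_1(\partial E(K);\mathbb{Z})$ has determinant $1$, and it preserves the class of the meridian up to sign. By Lemma~\ref{lem-hyp} and Mostow--Prasad rigidity, this action has finite order. Hence it is $\pm{\rm id}$, and $r'=r$, a contradiction. Therefore $h$ and $f$ reverse orientation.
\end{proof}

\end{document}
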